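\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[A Kostant theorem in type Q]{A Kostant theorem for the Lie superalgebra of type Q}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cohomology of the strictly upper triangular subalgebra of $\fq(n)$ with coefficients in finite-dimensional simple supermodules of integer highest weight. We classify the supermodules whose cohomology is multiplicity free and compute it for them in closed form. They include the trivial supermodule and all simple polynomial supermodules. For arbitrary integer highest weight we prove a parity vanishing theorem and a subtraction-free recursion for the cohomology, outside an explicit set of exceptional weights.
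\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The ground field is $\C$. Let $\fq=\fq(n)$ be the Lie superalgebra of type Q, with Cartan subalgebra $\fh$ and strictly upper triangular subalgebra $\fn$. Let $L(\lambda)$ be a finite-dimensional simple $\fq$-supermodule with highest weight $\lambda\in\Z^n$. Our subject is the $\fh$-supermodule $H^\bullet(\fn,L(\lambda))$.

For a reductive Lie algebra, Kostant's theorem \cite{Kos} says that the corresponding cohomology has one weight for each element of the Weyl group. In type Q the Weyl group is not enough: the cohomology is already infinite-dimensional for the trivial $\fq(2)$-supermodule. The Weyl group orbit turns out to be replaced by a set of weights $\mu$ in which, for each $a>0$, the entries $a$ and $-a$ alternate. For example, $H^\bullet(\fn,\C)$ has one simple summand for each $\mu\in\Z^n$ whose entries of absolute value $a$ read $-a,a,\dots,-a,a$ (or are absent), for every $a>0$. When $n=3$ the nonzero weights are
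\[
(-a,a,0),\qquad (0,-a,a),\qquad (-a,0,a),
\]
in degrees $a$, $a$ and $a+1$.

There are three main results. Theorem~\ref{T:Kostant} gives all of $H^\bullet(\fn,L(\lambda))$ when no two nonzero entries of $\lambda$ sum to zero. Theorem~\ref{T:classification} shows that these are exactly the cases in which the cohomology is multiplicity free. Theorem~\ref{T:parity} applies to every $\lambda$, of any degree of atypicality. Under a condition on the small entries of $\mu$, it shows that the weight $\mu$ occurs in degrees of only one parity, and it computes the dimension in each degree.

\subsection{Motivation and applications}
Brundan, Comes and Kujawa \cite{BCK} introduced the degenerate affine oriented Brauer-Clifford supercategory to describe the translation superfunctors $V\otimes-$ and $V^*\otimes-$, where $V$ is the natural supermodule, as a tool for the representation theory of $\fq$. Here we apply those superfunctors to a basic homological question. The central characters recorded by their bubbles cut the superfunctors into summands, and their Clifford generator shows that the translates we need are semisimple.

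The characters of the $L(\lambda)$ are known by Penkov-Serganova \cite{PS} and Brundan \cite{Bru}. They determine the Euler characteristic
\begin{equation}\label{E:Euler}
\sum_{i\ge0}(-1)^i\ch H^i(\fn,L(\lambda))=\ch L(\lambda)\prod_{j<k}\frac{1-e^{\ep_k-\ep_j}}{1+e^{\ep_k-\ep_j}} .
\end{equation}
Our results recover the individual terms on the left. As applications we show that the ring $H^\bullet(\fn,\C)$ is not finitely generated for $n\ge3$ (Corollary~\ref{C:ring}). We also obtain resolutions of supermodules for the Sergeev superalgebra which lift Schur's Pfaffian formula for $Q$-functions (Corollary~\ref{C:Sergeev}).

\subsection{Connection to earlier work}
For typical $\lambda$, Theorem~\ref{T:Kostant} has the classical shape and corresponds to Penkov's Borel-Weil-Bott theory \cite{Pen}. The new content concerns atypical weights. Cheng and Zhang \cite{CZ} proved a Kostant formula for tensor representations of $\mathfrak{gl}(m|n)$. Galban \cite{Gal} computed $H^1$ and $H^2$ with trivial coefficients for the nilradicals of BBW parabolic subalgebras, including the case of $\fq(n)$. Theorem~\ref{T:classification} is analogous to the classification of Kostant modules by Boe and Hunziker \cite{BH}.

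Several of our methods are borrowed. Lemma~\ref{L:swap} follows the idea of Demazure's proof of Bott's theorem \cite{Dem}. Reduction to a principal block by translation is used by Gruson and Serganova \cite{GrS}, and in type Q by Gorelik and Sherman \cite{GoS} in their computation of Duflo-Serganova functors of rank at most one. The composition factors of translates of simple supermodules are taken from \cite{Bru}.

\subsection{Future directions}
We do not compute every weight space for every $\lambda$. If $\lambda$ has two opposite nonzero entries, the weights $\mu$ excluded by Theorem~\ref{T:parity} remain open. Parity vanishing can fail for them (Remark~\ref{R:failure}), so a different idea is needed. Atypical half-integer highest weights are not treated here.

\section{The Lie superalgebra \texorpdfstring{$\fq$}{q}}
This section fixes notation and collects standard facts, for which see \cite{Bru,CW}.

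\subsection{Supermodules}
The Lie superalgebra $\fq$ consists of the matrices $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$ with $n\times n$ blocks. Matrix units in $A$ and in $B$ give an even basis $e_{ij}$ and an odd basis $\bar e_{ij}$. Those with $i=j$ span $\fh$, and those with $i<j$ span $\fn$. Our $\fq$-supermodules are finite-dimensional, with the $e_{ii}$ acting diagonalizably with integer eigenvalues. Thus weights lie in $\Z^n$, whose standard basis is $\ep_1,\dots,\ep_n$. We do not distinguish a supermodule from its parity shift.

Let $z(\mu)$ be the number of zero entries of $\mu\in\Z^n$. There is one simple $\fh$-supermodule $K(\mu)$ of weight $\mu$. Its dimension is
\[
d(\mu)=2^{\lceil (n-z(\mu))/2\rceil}.
\]
A weight $\lambda$ is \emph{dominant} if it is weakly decreasing and its nonzero entries are distinct. The simple $\fq$-supermodules are the $L(\lambda)$ with $\lambda$ dominant, and $L(\lambda)^{\fn}=K(\lambda)$. The endomorphism superalgebra of $L(\lambda)$ has dimension at most two, and it contains an odd automorphism exactly when $n-z(\lambda)$ is odd.

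By \cite{Ser2}, the tensor powers of $V$ are direct sums of \emph{polynomial} simple supermodules, meaning those with $\lambda_n\ge0$, and every polynomial simple occurs. The supersymmetric power $S^kV$ is $L(k,0,\dots,0)$.

\subsection{Words and cores}
For $\mu\in\Z^n$ and $a\ge1$, let $w_a(\mu)$ be the word formed by the signs of the entries of $\mu$ of absolute value $a$, read from left to right. A word is \emph{alternating} if no two adjacent letters agree. Let $c_a(\mu)$ be the number of plus signs in $w_a(\mu)$ minus the number of minus signs. The sequence $(c_a(\mu))_{a\ge1}$ is the \emph{core} of $\mu$. If $\lambda$ and $\mu$ have the same core, then $z(\lambda)\equiv z(\mu)\pmod 2$ and
\begin{equation}\label{E:ratio}
d(\mu)/d(\lambda)=2^{(z(\lambda)-z(\mu))/2}.
\end{equation}
By Sergeev \cite{Ser1}, the Harish-Chandra projection maps the center of $U(\fq)$ to polynomials in the $e_{ii}$. Two weights define the same central character if and only if they have the same core. So every supermodule is a direct sum of summands indexed by cores.

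\subsection{Cohomology}
The cohomology $H^\bullet(\fn,M)$ is computed by the complex $C^\bullet(M)=\Lambda^\bullet(\fn^*)\otimes M$, where the exterior algebra is taken in the super sense. Each weight space $C^\bullet_\mu(M)$ is a finite-dimensional complex. We write $H^i_\mu(M)$ for its cohomology and set
\[
P_{\mu,\lambda}=\frac1{d(\lambda)}\sum_{i\ge0}\dim H^i_\mu(L(\lambda))\,t^i .
\]

A central element of $U(\fq)$ and its Harish-Chandra projection act in the same way on $H^0(\fn,-)$, and hence on its derived functors. Injective $U(\fq)$-supermodules are $\fn$-acyclic by the PBW theorem, so these derived functors are the $H^i(\fn,-)$. This is the argument of Casselman and Osborne \cite{CO}. It shows that \emph{only the summand of $M$ indexed by the core of $\mu$ contributes to $H^\bullet_\mu(M)$}. We use this without further comment.

\subsection{The mirror symmetry}
Compose the automorphism $(A,B)\mapsto(-A^T,\sqrt{-1}B^T)$ of $\fq$ with conjugation by the longest permutation. The result preserves $\fn$ and sends a weight $\mu$ to $\mu^*=(-\mu_n,\dots,-\mu_1)$. Hence
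\[
P_{\mu^*,\lambda^*}=P_{\mu,\lambda}.
\]

\section{The main theorems}
We state the results here and draw two consequences. The proofs of the theorems occupy Sections~\ref{S:reductions}--\ref{S:parity}.

\subsection{Unpaired weights}
Call a dominant weight $\lambda$ \emph{unpaired} if there is no $a\ge1$ such that both $a$ and $-a$ are entries of $\lambda$. Any number of zeros is allowed.

\begin{definition}
For unpaired $\lambda$, let $W(\lambda)$ be the set of $\mu\in\Z^n$ such that, for each $a\ge1$, there is $r_a\ge0$ with
\[
w_a(\mu)=\begin{cases}
+(-+)^{r_a}&\text{if $a$ is an entry of $\lambda$,}\\
(-+)^{r_a}-&\text{if $-a$ is an entry of $\lambda$,}\\
(-+)^{r_a}&\text{otherwise.}
\end{cases}
\]
For $\mu\in W(\lambda)$ put
\begin{equation}\label{E:degree}
\deg_\lambda(\mu)=\sum_{a\ge1}ar_a+\sum_{j=1}^n\Big(\#\{i:\lambda_i>|\mu_j|\}-\sum_{\substack{i<j\\|\mu_i|>|\mu_j|}}\sgn\mu_i\Big).
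\end{equation}
\end{definition}

\begin{theorem}\label{T:Kostant}
If $\lambda$ is unpaired, then for all $i\ge0$ there is an isomorphism of $\fh$-supermodules
\[
H^i(\fn,L(\lambda))\cong\bigoplus_{\mu\in W(\lambda),\ \deg_\lambda(\mu)=i}K(\mu).
\]
\end{theorem}

If $\lambda$ has no zeros, then $W(\lambda)$ is the orbit of $\lambda$ under the symmetric group and $\deg_\lambda$ is the Coxeter length. If it has at least two zeros, then $W(\lambda)$ is infinite.

\begin{theorem}\label{T:classification}
Let $\lambda\in\Z^n$ be dominant. Every $K(\mu)$ occurs at most once as a composition factor of $H^\bullet(\fn,L(\lambda))$ if and only if $\lambda$ is unpaired.
\end{theorem}

\subsection{Arbitrary weights}
For $\mu\in\Z^n$ define
\[
\ell(\mu)=\sum_{\mu_j>0}\mu_j+\#\{(i,j):i<j,\ |\mu_i|<|\mu_j|\}.
\]
Call the pair $(\lambda,\mu)$ \emph{pure} if $H^i_\mu(L(\lambda))=0$ whenever $i\not\equiv\ell(\lambda)+\ell(\mu)\pmod2$. Say that $a\ge1$ is \emph{reversed} in $\mu$ if some entry $-a$ lies to the left of some entry $a$.

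\begin{theorem}\label{T:parity}
Let $\lambda,\mu\in\Z^n$ with $\lambda$ dominant. Assume one of the following:
\begin{enumerate}
\item[(i)] neither $\lambda$ nor $\mu$ has a zero entry;
\item[(ii)] $z(\mu)\le2$, and every $a$ which is reversed in $\mu$ exceeds $2n$.
\end{enumerate}
Then $(\lambda,\mu)$ is pure. In particular, $\dim H^\bullet_\mu(L(\lambda))$ is the absolute value of the coefficient of $e^\mu$ in \eqref{E:Euler}. Moreover, $P_{\mu,\lambda}$ is computed in finitely many steps by the subtraction-free rules of Lemmas~\ref{L:swap}, \ref{L:peel}, \ref{L:repeat}, \ref{L:core}, \ref{L:cap} and their mirror images.
\end{theorem}

For example, if $\lambda=(m,-m)$ with $m\ge1$, the rules give $P_{(-a,a),\lambda}=t^{a+m}$ for $0\le a\le m$, and $P_{(-a,a),\lambda}=t^{a-m}+t^{a+m}$ for $a>m$.

\subsection{Consequences of Theorem \ref{T:Kostant}}

\begin{corollary}\label{C:ring}
For $n\ge3$ the algebra $H^\bullet(\fn,\C)$ is not finitely generated.
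\end{corollary}

\begin{proof}
The weight $\mu=(-k,0,k,0,\dots,0)$ with $k\ge2$ occurs in degree $k+1$. Suppose that two weight vectors of positive degree have a product of weight $\mu$. Their weights are sums of negative roots, so both are supported on the first three coordinates. By Theorem~\ref{T:Kostant} they are either $(-k,k,0)$ and $(0,-k,k)$, or $(-j,0,j)$ and $(j-k,0,k-j)$ with $0<j<k$. The product then has degree $2k$ or $k+2$. So a new generator is needed for each $k\ge2$.
\end{proof}

The Sergeev superalgebra $\operatorname{Ser}_r$ acts on $V^{\otimes r}$ by $\fq$-endomorphisms; see \cite{Ser2,BCK}. The weight space $(V^{\otimes r})_\beta$ is the supermodule induced from the trivial module of the Young subgroup of type $\beta$. It is zero if $\beta$ has a negative entry.

Let $\lambda$ be a strict partition with exactly $n$ parts. Let $\kappa\subseteq\lambda$ be a strict partition, and put $r=|\lambda|-|\kappa|$. The multiplicity space of $L(\lambda)$ in $L(\kappa)\otimes V^{\otimes r}$ is, up to taking several copies, the $\operatorname{Ser}_r$-supermodule $D^{\lambda/\kappa}=H^0_\lambda(L(\kappa)\otimes V^{\otimes r})$.

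\begin{corollary}\label{C:Sergeev}
There is a finite exact sequence of $\operatorname{Ser}_r$-supermodules
\[
0\to D^{\lambda/\kappa}\to X^0\to X^1\to\cdots,\qquad
X^i=\bigoplus_{\substack{\mu\in W(\kappa)\\ \deg_\kappa(\mu)=i}}K(\mu)\otimes(V^{\otimes r})_{\lambda-\mu}.
\]
\end{corollary}

\begin{proof}
The minimal weight-graded free resolution of $L(\kappa)^*$ over $U(\fn)$ has terms $U(\fn)\otimes H^i(\fn,L(\kappa))^*$. Apply $\operatorname{Hom}_{\fn}(-,V^{\otimes r})$ and take the weight $\lambda$. By Theorem~\ref{T:Kostant} the resulting complex has terms $X^i$, and only finitely many are nonzero. Its cohomology is $H^\bullet_\lambda(L(\kappa)\otimes V^{\otimes r})$. The coefficients are a direct sum of polynomial simples $L(\nu)$, and $\lambda\in W(\nu)$ forces $\nu=\lambda$. So the cohomology lies in degree zero.
\end{proof}

For empty $\kappa$ the Euler characteristic gives the raising operator form
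\[
Q_\lambda=\prod_{i<j}\frac{1-R_{ij}}{1+R_{ij}}\,q_\lambda
\]
of Schur's Pfaffian \cite[III.8]{Mac}. Thus these are type Q analogues of the Jacobi-Trudi complexes of Akin and Zelevinsky \cite{Ak,Zel}.

\section{Two reductions}\label{S:reductions}
The lemmas in this section let us reorder the entries of a weight and remove an extremal entry.

\begin{lemma}\label{L:swap}
Let $M$ be a $\fq$-supermodule and suppose $\mu_j+\mu_{j+1}\ne0$. Let $s_j\mu$ be obtained by interchanging these two entries.
\begin{enumerate}
\item If $\mu_j=\mu_{j+1}$, then $H^\bullet_\mu(M)=0$.
\item If $\mu_j>\mu_{j+1}$, then $\dim H^{i+1}_{s_j\mu}(M)=\dim H^i_\mu(M)$ for all $i\in\Z$.
\end{enumerate}
Consequently, $H^\bullet_\nu(M)=0$ for every weight $\nu$ such that some $w_a(\nu)$ is not alternating.
\end{lemma}

\begin{proof}
Put $e=e_{j,j+1}$, $\bar e=\bar e_{j,j+1}$, $f=e_{j+1,j}$ and $\bar f=\bar e_{j+1,j}$. Let $\mathfrak a$ be the abelian subalgebra spanned by $e,\bar e$, and let $\mathfrak r$ be the ideal of $\fn$ spanned by the other basis vectors. We use the Hochschild-Serre spectral sequence
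\[
H^p(\mathfrak a,H^r(\mathfrak r,M))\Rightarrow H^{p+r}(\fn,M).
\]

Let $N$ be the sum of the weight spaces of $H^r(\mathfrak r,M)$ with weights in $\mu+\Z(\ep_j-\ep_{j+1})$. It is a finite-dimensional $\fq(2)$-supermodule on which $[\bar e,\bar f]$ acts by the nonzero scalar $\mu_j+\mu_{j+1}$. As $\bar e^2=0$, we get $Z:=\ker\bar e=\bar eN$, and $H^\bullet(\C\bar e,N)$ is $Z$ in degree zero. Grade $N$ by the eigenvalue $k$ of $e_{jj}-e_{j+1,j+1}$. The part of $H^\bullet(\mathfrak a,N)$ with eigenvalue $k$ is then the cohomology of the two-term complex
\[
e:Z_k\to Z_{k+2}.
\]

This map is injective for $k<0$ by $\mathfrak{sl}_2$-theory. It is also injective for $k=0$. Indeed, a vector in its kernel is killed by $e$, $f$ and $\bar e$, hence by $[f,[f,\bar e]]=-2\bar f$, hence by $[\bar e,\bar f]$. For $k>0$ it is surjective, since $Z_{k+2}=\bar eN_k=\bar eeN_{k-2}=eZ_k$. Finally,
\[
\sum_k\dim N_k\,x^k=(x+x^{-1})\sum_k\dim Z_k\,x^{k-1}
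\]
is invariant under $x\mapsto x^{-1}$, so $\dim Z_k=\dim Z_{2-k}$. Thus the map is bijective for $k=0$. For $k>0$, its kernel at $k$ and its cokernel at $-k$ have equal dimension. In each weight under consideration the spectral sequence has at most one nonzero column, and (1) and (2) follow.

For the last assertion, use (2) to bring together two equal entries of $\nu$ which give adjacent letters of $w_a(\nu)$, and apply (1).
\end{proof}

By a \emph{swap} we mean an interchange of two adjacent entries of different absolute values. A swap preserves all the words $w_a$, changes $\ell$ by one, and multiplies $P_{\mu,\lambda}$ by $t^{\pm1}$. In particular it preserves purity.

\begin{lemma}\label{L:peel}
Let $\lambda',\mu'$ be obtained from $\lambda,\mu$ by deleting the first entry. If $\mu_1>\lambda_1$, then $P_{\mu,\lambda}=0$. If $\mu_1=\lambda_1$, then $P_{\mu,\lambda}=P_{\mu',\lambda'}$. Here $P=1$ when $n=0$.
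\end{lemma}

\begin{proof}
The weights of $L(\lambda)$ have first entry at most $\lambda_1$, and those of $\fn^*$ have first entry $0$ or $-1$. This gives the first claim. It also shows that, for $\mu_1=\lambda_1$, the complex $C^\bullet_\mu(L(\lambda))$ is the complex $C^\bullet_{\mu'}(T)$ for $\fq(n-1)$, where $T$ is the $\lambda_1$-eigenspace of $e_{11}$.

By the PBW theorem $T$ is simple over $\fq(1)\oplus\fq(n-1)$. Its socle over $\fq(n-1)$ is stable under $\bar e_{11}$, so $T$ is semisimple over $\fq(n-1)$. Its highest weight vectors are those of $L(\lambda)$. Hence $T$ is a sum of $d(\lambda)/d(\lambda')$ copies of $L(\lambda')$.
\end{proof}

\section{Proof of Theorem \ref{T:Kostant}}
An $\fh$-supermodule of weight $\mu$ and dimension $d(\mu)$ is $K(\mu)$. So it suffices to prove that
\begin{equation}\label{E:goal}
P_{\mu,\lambda}=\begin{cases}\dfrac{d(\mu)}{d(\lambda)}\,t^{\deg_\lambda(\mu)}&\text{if }\mu\in W(\lambda),\\[1ex]0&\text{otherwise.}\end{cases}
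\end{equation}
We argue by induction on $n$, the case $n\le1$ being clear. We may assume that $\mu$ has the core of $\lambda$ and that all its words alternate, since otherwise both sides vanish.

The right side of \eqref{E:goal} has the same symmetries as the left. First, a swap $(x,y)\mapsto(y,x)$ with $x>y$ raises \eqref{E:degree} by one. If $|x|>|y|$ then $x>0$ and a term $-1$ disappears. If $|x|<|y|$ then $y<0$ and a term $+1$ appears. Second, equality of cores shows that the $j$th summand in \eqref{E:degree} equals
\[
\#\{i:-\lambda_i>|\mu_j|\}+\sum_{i>j,\ |\mu_i|>|\mu_j|}\sgn\mu_i .
\]
Hence $\deg_{\lambda^*}(\mu^*)=\deg_\lambda(\mu)$. Clearly also $W(\lambda^*)=W(\lambda)^*$.

Suppose $\lambda\ne0$. By the mirror symmetry we may assume $a=\lambda_1>0$. Since $\lambda$ is unpaired, $c_a(\mu)=1$, so the alternating word $w_a(\mu)$ begins with a plus sign. After swaps we may therefore assume $\mu_1=a$. Lemma~\ref{L:peel} gives $P_{\mu,\lambda}=P_{\mu',\lambda'}$. We have $\mu\in W(\lambda)$ if and only if $\mu'\in W(\lambda')$, with the same exponents in the words. In \eqref{E:degree} the two kinds of terms with $i=1$ cancel, and the summand with $j=1$ is zero. So the degrees agree, and \eqref{E:goal} follows by induction and \eqref{E:ratio}.

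Now suppose $\lambda=0$. If $\mu_1>0$ both sides vanish, so let $\mu_1=-k\le0$. Let $\fu$ be the abelian ideal of $\fn$ spanned by the $e_{1j},\bar e_{1j}$ with $j>1$. Over $\fq(n-1)$, the dual $\fu^*$ is the natural supermodule, which is isomorphic to its parity shift. Hence
\[
H^r(\fu,\C)=\Lambda^r(\fu^*)\cong L(r,0,\dots,0),
\]
and $e_{11}$ acts on this space by $-r$. In weight $\mu$ the Hochschild-Serre spectral sequence for $\fu$ thus has only the row $r=k$, and
\[
H^i_\mu(\C)\cong H^{i-k}_{\mu'}(L(\kappa)),\qquad \kappa=(k,0,\dots,0)\in\Z^{n-1}.
\]
We have $\mu\in W(0)$ if and only if $\mu'\in W(\kappa)$. In that case $d(\mu)=d(\mu')$, because $\mu$ has an even number of nonzero entries. Also $\deg_0(\mu)=k+\deg_\kappa(\mu')$. Indeed, the first sum in \eqref{E:degree} drops by $k$, and the terms $-\sgn\mu_1$ are replaced by the terms counting $\kappa_1>|\mu_j|$. This completes the induction. \qed

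\section{Translation superfunctors}
We next derive the three remaining rules of the recursion. Throughout this section $b=a+1$.

\subsection{Translates of simple supermodules}
The supermodule $V^*$ has an $\fn$-stable filtration whose layers, from the bottom, are its two-dimensional weight spaces of weights $-\ep_n,\dots,-\ep_1$. Hence for any $M$ and $\nu$:
\begin{equation}\label{E:filtration}
\begin{gathered}
C^\bullet_\nu(V^*\otimes M)\text{ is filtered with layers }C^\bullet_{\nu+\ep_j}(M)^{\oplus2},\\
\text{where larger $j$ lie lower.}
\end{gathered}
\end{equation}
For $a\ge0$, raising an entry from $a$ to $b$ has the same effect on the core as raising one from $-b$ to $-a$. Raising any other entry has a different effect. For dominant $\kappa$, let $E_aL(\kappa)$ be the summand of $V^*\otimes L(\kappa)$ whose core is obtained from that of $\kappa$ by undoing this change. Thus, if $\nu$ has that core and $M=L(\kappa)$, only the layers with $\nu_j\in\{a,-b\}$ can have nonzero cohomology.

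We need $E_aL(\kappa)$ in two situations.
\begin{enumerate}
\item[(A)] We have $a\ge0$, $c_b(\kappa)=0$, and $c_a(\kappa)=0$ if $a\ge1$. If $a$ is an entry of $\kappa$ and $b$ is not, define $\kappa^\flat$ by changing the last entry $-a$ to $-b$. Otherwise $\kappa^\flat$ is undefined.
\item[(B)] We have $a\ge1$, $c_a(\kappa)=0$ and $c_b(\kappa)=1$. Define $\kappa^\flat$ by changing $-a$ to $-b$ if $-a$ is an entry, and $b$ to $a$ otherwise.
\end{enumerate}
The following is part of Brundan's description of translation on simple supermodules \cite[\S\S3--4]{Bru}. \emph{In both situations, $E_aL(\kappa)=0$ if $\kappa^\flat$ is undefined, and otherwise all composition factors of $E_aL(\kappa)$ are isomorphic to $L(\kappa^\flat)$.}

\begin{proposition}\label{P:translate}
If $\kappa^\flat$ is defined, then $E_aL(\kappa)$ is a direct sum of $2d(\kappa)/d(\kappa^\flat)$ copies of $L(\kappa^\flat)$.
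\end{proposition}

\begin{proof}
Apply \eqref{E:filtration} with $\nu=\kappa^\flat$. The lowest layer with nonzero cohomology is the one of weight $\kappa$, and no other layer has cohomology in degree zero. So the highest weight space of $E_aL(\kappa)$ has dimension $2d(\kappa)$. The length of $E_aL(\kappa)$ is therefore $2d(\kappa)/d(\kappa^\flat)\le2$.

Suppose that the length is two and the socle is simple. The odd automorphism of $V^*$, which is the Clifford generator of \cite{BCK}, acts on the socle. If $n-z(\kappa)$ is even, then so is $n-z(\kappa^\flat)$, since $d(\kappa^\flat)=d(\kappa)$. Then $L(\kappa^\flat)$ has no odd automorphism, a contradiction. If $n-z(\kappa)$ is odd, then $L(\kappa)$ supplies a second odd automorphism which anticommutes with the first. The two generate a simple superalgebra of dimension four acting on the socle, again a contradiction.
\end{proof}

\subsection{Some parity calculations}
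Let $m_a$ be the number of entries of $\mu$ of absolute value $a\ge0$. Modulo two,
\[
\ell(\mu)+\ell(\mu^*)\equiv\sum_j|\mu_j|+\binom n2+\sum_{a\ge0}\lfloor m_a/2\rfloor,
\]
and the right side depends only on $n$ and the core. So for weights with the same core, the mirror symmetry preserves the parity of $\ell(\lambda)+\ell(\mu)$, and hence purity.

The first rule removes repeated entries.

\begin{lemma}\label{L:repeat}
Suppose that $\mu$ has consecutive entries $(a,-a,a)$ with $a\ge1$. Let $\mu'$ and $\mu''$ be obtained by replacing them with $(b,-b,a)$ and $(a,-b,b)$, respectively. If $(\lambda,\mu')$ and $(\lambda,\mu'')$ are pure, then so is $(\lambda,\mu)$, and
\[
P_{\mu,\lambda}=tP_{\mu',\lambda}+t^{-1}P_{\mu'',\lambda}.
\]
\end{lemma}

\begin{proof}
Let $\nu$ have $(a,-b,a)$ in these three places, and put $L=L(\lambda)$. By Lemma~\ref{L:swap} the complex $C^\bullet_\nu(V^*\otimes L)$ is acyclic. So is every layer of \eqref{E:filtration} with $j$ outside the three places. The remaining layers, from the bottom, have weights $\mu'',\mu,\mu'$. We obtain an exact sequence
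\[
\cdots\to H^i_{\mu''}(L)^{\oplus2}\to H^{i-1}_{\mu'}(L)^{\oplus2}\to H^i_\mu(L)^{\oplus2}\to H^{i+1}_{\mu''}(L)^{\oplus2}\to\cdots .
\]
Both $\ell(\mu')-\ell(\mu)$ and $\ell(\mu'')-\ell(\mu)$ are odd. Indeed, the three places contribute $1$ and $3$, respectively, and comparison with any other entry contributes $0$ or $\pm2$. So the first displayed map is always zero, and the lemma follows.
\end{proof}

The second rule removes the core. If the nonzero entries of $\mu$ are distinct, define $\bar\mu$ as follows. Delete the entries $\pm a$ with $c_a(\mu)\ne0$. Then relabel the absolute values of the other nonzero entries by the increasing bijection $\{a\ge1:c_a(\mu)=0\}\to\{1,2,\dots\}$, keeping their signs.

\begin{lemma}\label{L:core}
Suppose that $\mu$ has distinct nonzero entries and the same core as the dominant weight $\lambda$. Then $P_{\mu,\lambda}=t^kP_{\bar\mu,\bar\lambda}$, where the integer $k$ is the sum of the exponents from the swaps made in the proof. Moreover, $(\lambda,\mu)$ is pure if and only if $(\bar\lambda,\bar\mu)$ is.
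\end{lemma}

\begin{proof}
There is nothing to prove if the core is zero. Otherwise let $a$ be maximal with $c_a(\lambda)\ne0$. By the mirror symmetry assume $c_a(\lambda)=1$. Define $\lambda^+$ by changing $-b$ to $-a$ if $-b$ is an entry of $\lambda$, and $a$ to $b$ otherwise. Then $\lambda^+$ is in situation (B), and $(\lambda^+)^\flat=\lambda$.

After swaps, the entries of $\mu$ of absolute value $a$ or $b$ are consecutive and form one of the three left sides below. Define $\mu^+$ by the corresponding replacement:
\[
(a)\mapsto(b),\qquad (a,b,-b)\mapsto(a,b,-a),\qquad(-b,b,a)\mapsto(-a,b,a).
\]
Apply \eqref{E:filtration} with $\nu=\mu$ and $M=L(\lambda^+)$. In the last two cases, raising $a$ creates two adjacent entries $b$. So in every case only the layer of weight $\mu^+$ can have cohomology. Proposition~\ref{P:translate} gives $P_{\mu,\lambda}=P_{\mu^+,\lambda^+}$. By inspection, $\ell(\mu^+)-\ell(\mu)$ and $\ell(\lambda^+)-\ell(\lambda)$ are both odd, and the barred weights have not changed.

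Repeat this until the unpaired entry exceeds the absolute values of all other entries of both weights. Swap it to the front of $\mu$ and delete it by Lemma~\ref{L:peel}. The deletion preserves the barred weights and the parity of $\ell(\lambda)+\ell(\mu)$. Now use induction on $n$.
\end{proof}

The third rule moves a pair of opposite entries.

\begin{lemma}\label{L:cap}
Let $\lambda$ be dominant with zero core, let $a\ge0$, and take $\lambda^\flat$ from {\rm(A)}. Let $\eta$ have zero core and no entry of absolute value $a$ or $b$. Let $\mu,\mu',\nu$ be given by one of the following rows.
\[
\begin{array}{c|c|c|c|c}
&\mu&\mu'&\nu&\\\hline
1&(a,-a,\eta)&(b,-b,\eta)&(a,-b,\eta)&a\ge0\\
2&(-b,b,\eta)&(-a,a,\eta)&(-b,a,\eta)&a\ge0\\
3&(a,-a,-b,b,\eta)&(b,-a,-b,a,\eta)&(a,-a,-b,a,\eta)&a\ge1\\
4&(0,\eta)&\text{undefined}&(-1,\eta)&a=0
\end{array}
\]
If $(\lambda,\mu')$ and $(\lambda^\flat,\nu)$ are pure, then so is $(\lambda,\mu)$, and
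\[
P_{\mu,\lambda}=P_{\nu,\lambda^\flat}+tP_{\mu',\lambda}.
\]
A pair involving an undefined weight counts as pure, with $P=0$.
\end{lemma}

\begin{proof}
Apply \eqref{E:filtration} to $L=L(\lambda)$. Only the layers of weights $\mu$ and $\mu'$ can have cohomology, and the former is the lower. In row 3 the one other candidate is $(a,-a,-a,a,\eta)$, which is excluded by Lemma~\ref{L:swap}. This gives an exact sequence
\[
\cdots\to H^{i-1}_{\mu'}(L)^{\oplus2}\to H^i_\mu(L)^{\oplus2}\to H^i_\nu(E_aL)\to H^i_{\mu'}(L)^{\oplus2}\to\cdots .
\]
Comparisons with the entries of $\eta$ contribute equally to $\ell(\mu)$, $\ell(\mu')$ and $\ell(\nu)$. From the displayed entries we see that $\ell(\mu)-\ell(\mu')$ and $\ell(\mu)-\ell(\nu)$ are odd in rows 1--3, while $\ell(\mu)=\ell(\nu)$ in row 4.

If $\lambda^\flat$ is defined, then $\ell(\lambda^\flat)-\ell(\lambda)$ is $1$ for $a\ge1$ and $z(\lambda)-1$ for $a=0$. As $z(\lambda)\equiv z(\mu)$, this is odd in rows 1--3 and even in row 4. Thus
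\[
\ell(\lambda^\flat)+\ell(\nu)\equiv\ell(\lambda)+\ell(\mu)\not\equiv\ell(\lambda)+\ell(\mu')\pmod 2 .
\]
So the last displayed map is always zero. The lemma follows from Proposition~\ref{P:translate}.
\end{proof}

\section{The Parity Theorem}\label{S:parity}
It remains to show that the rules reach every pair in Theorem~\ref{T:parity}, and to deduce Theorem~\ref{T:classification}.

\subsection{Proof of Theorem \ref{T:parity}}
Put $R(\mu)=n-\sum_a|c_a(\mu)|$. Call $a\ge1$ \emph{vacant} if $w_a(\mu)$ is empty. Let $v(\mu)$ be the number of vacant integers below the smallest reversed one, with $v(\mu)=\infty$ if none is reversed. Call $\mu$ \emph{remote} if
\[
z(\mu)\le2\qquad\text{and}\qquad v(\mu)\ge R(\mu)+\lfloor z(\mu)/2\rfloor .
\]
Hypothesis (ii) gives $v(\mu)\ge n+2$, so it implies that $\mu$ is remote.

Call a pair $(\lambda,\mu)$ with equal cores \emph{good} if it satisfies (i) or $\mu$ is remote. We prove that good pairs are pure, in all ranks, by induction on $R(\mu)$. Each step applies one of the stated rules, so the argument also computes $P_{\mu,\lambda}$.

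\smallskip\noindent\emph{Step 1: reduction to zero core and distinct nonzero entries.}
Weights with a word that is not alternating have no cohomology. If $w_a(\mu)$ alternates and has length at least three, then after swaps Lemma~\ref{L:repeat} or its mirror image applies. It moves two letters from $w_a$ to $w_{a+1}$ and preserves $R$ and $z$. Since $a$ was reversed, $v$ does not decrease. So the new pairs are good.

This process terminates. Each step increases $\sum_j|\mu_j|$. A nonempty word never becomes empty, so the largest absolute value increases by at most $n$ in total. At the end the nonzero entries are distinct. Lemma~\ref{L:core} then removes the core without changing $R$, $v$, or the numbers of zeros.

We may now assume that the core is zero, so $R(\mu)=n$, and that each $w_a(\mu)$ is empty, $+-$ or $-+$. The case $n=0$ is trivial.

\smallskip\noindent\emph{Step 2: some word is $+-$.}
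Let $a$ be maximal with $w_a(\mu)=+-$. We use descending induction on $a$. If $a>\lambda_1$, swap the entry $a$ to the front; then $P_{\mu,\lambda}=0$ by Lemma~\ref{L:peel}. Otherwise, after swaps, apply Lemma~\ref{L:cap}. Use row 1 if $a+1$ is vacant, and row 3 if it is reversed.

We have $v(\mu')=v(\mu)$, so $(\lambda,\mu')$ is good, and it is pure by the descending induction. We have $R(\nu)=n-2$ and $v(\nu)\ge v(\mu)-1$, and no zeros have been created. So $(\lambda^\flat,\nu)$, if defined, is good, and it is pure by the main induction.

\smallskip\noindent\emph{Step 3: no word is $+-$, and $z(\mu)=1$.}
Here $\mu$ is remote, so $1$ is not reversed and hence is vacant. Apply row 4. Both $R$ and $v$ drop by one, so $\nu$ is remote and the main induction applies.

\smallskip\noindent\emph{Step 4: no word is $+-$, and $z(\mu)\in\{0,2\}$.}
After swaps, $\mu=(-c,c,\eta)$ with $c\ge0$, where all entries of $\eta$ have absolute value greater than $\max(c,1)$. For $c=0$ this uses that $\mu$ is remote. If $\mu$ is remote, then $v(\eta)\ge n+1$. We show that $(\lambda,(-k,k,\eta))$ is pure for $k=0,1,\dots,c$ in turn.

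For $k=0$ use row 1 with $a=0$. The pair $(\lambda,(1,-1,\eta))$ is good, and it is pure by Step 2. For $k\ge1$ use row 2 with $a=k-1$. Then $\mu'$ is the weight treated just before.

In each case we must also check $(\lambda^\flat,\nu)$, where $R(\nu)\le n-1$. If $\mu$ is remote, then $z(\nu)\le1$ and $v(\nu)\ge v(\eta)-2\ge n-1$, so $\nu$ is remote. If instead (i) holds, then $\lambda^\flat$ is undefined for $a=0$. For $a\ge1$ the pair $(\lambda^\flat,\nu)$, if defined, again satisfies (i). The main induction applies, and the proof is complete. \qed

\subsection{Proof of Theorem \ref{T:classification}}
One direction is Theorem~\ref{T:Kostant}. Suppose that $\lambda$ is not unpaired. By \eqref{E:ratio} we must find $\mu$ with the core of $\lambda$ such that
\begin{equation}\label{E:big}
P_{\mu,\lambda}(1)>2^{(z(\lambda)-z(\mu))/2}.
\end{equation}
By Lemma~\ref{L:peel} and its mirror image, we may discard the entries outside the innermost pair of opposite nonzero entries of $\lambda$. By Lemma~\ref{L:core} we may then assume $\lambda=(m,0^z,-m)$ with $m\ge1$, provided that the $\mu$ we find has distinct nonzero entries.

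Let $z$ be even. Take $\mu=(-c,c,\eta)$, where $c>2n+m$ and $\eta$ consists of $z/2$ pairs $(-k,k)$ with distinct $k>c$. Follow the proof of Theorem~\ref{T:parity}: apply row 2 for $a=c-1,\dots,0$, and then row 1 for $a=0,\dots,m$. All terms have nonnegative coefficients. The two steps with $a=m$ contribute, up to powers of $t$,
\[
P_{(-m-1,m,\eta),\lambda^\flat}\quad\text{and}\quad P_{(m,-m-1,\eta),\lambda^\flat},\qquad\text{where }\lambda^\flat=(m,0^z,-m-1).
\]
Each has the value $2^{z/2}$ at $t=1$, by Theorem~\ref{T:Kostant}. This gives \eqref{E:big}.

If $z$ is odd and $m\ge2$, row 4 and Lemma~\ref{L:core} reduce \eqref{E:big} to the highest weight $(m-1,0^{z-1},1-m)$, which was just treated.

Finally, let $z$ be odd and $m=1$. Then $L(\lambda)=\psq(n)$, the kernel of the odd trace on $\mathfrak{pq}(n)=\fq/\C I$. For $x=\sum_ix_i\bar e_{ii}$ and $i<j$ we have
\[
[e_{ij},x]=(x_j-x_i)\bar e_{ij},\qquad[\bar e_{ij},x]=(x_i+x_j)e_{ij}.
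\]
So no such $x\ne0$ is $\fn$-invariant in $\mathfrak{pq}(n)$. The connecting map $H^0(\fn,\C)\to H^1_0(\psq(n))$ is therefore injective. All weight spaces of $\psq(n)$ have even dimension, so $H^\bullet_0(\psq(n))$ does too. Its dimension is thus at least two, whereas $d(0)=1$. \qed

\begin{remark}\label{R:failure}
The bound $z(\mu)\le2$ in Theorem~\ref{T:parity}(ii) is sharp. We have $\ch\psq(3)=2\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})$. So for $\lambda=(1,0,-1)$ the right side of \eqref{E:Euler} is $2\sum_w\sgn(w)e^{w\lambda}$, in which $e^0$ has coefficient zero. Since $H^1_0(\psq(3))\ne0$, the weight $(0,0,0)$ occurs in both odd and even degrees.
\end{remark}

\begin{thebibliography}{BCK}
\bibitem[Ak]{Ak} K.~Akin, On complexes relating the Jacobi-Trudi identity with the Bernstein-Gelfand-Gelfand resolution, \emph{J. Algebra} 117 (1988).
\bibitem[BH]{BH} B.~Boe and M.~Hunziker, Kostant modules in blocks of category $\mathcal O_S$, \emph{Comm. Algebra} 37 (2009).
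\bibitem[Bru]{Bru} J.~Brundan, Kazhdan-Lusztig polynomials and character formulae for the Lie superalgebra $\fq(n)$, \emph{Adv. Math.} 182 (2004), 28--77.
\bibitem[BCK]{BCK} J.~Brundan, J.~Comes and J.~Kujawa, A basis theorem for the degenerate affine oriented Brauer-Clifford supercategory, \emph{Canad. J. Math.} 71 (2019).
\bibitem[CO]{CO} W.~Casselman and M.~S.~Osborne, The $\fn$-cohomology of representations with an infinitesimal character, \emph{Compositio Math.} 31 (1975).
\bibitem[CW]{CW} S.-J.~Cheng and W.~Wang, \emph{Dualities and representations of Lie superalgebras}, Amer. Math. Soc., 2012.
\bibitem[CZ]{CZ} S.-J.~Cheng and R.~B.~Zhang, An analogue of Kostant's $\fu$-cohomology formula for the general linear superalgebra, \emph{Int. Math. Res. Not.} (2004).
\bibitem[Dem]{Dem} M.~Demazure, A very simple proof of Bott's theorem, \emph{Invent. Math.} 33 (1976).
\bibitem[Gal]{Gal} D.~Galban, On first and second cohomology groups for BBW parabolics for classical Lie superalgebras, arXiv:2102.13056.
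\bibitem[GoS]{GoS} M.~Gorelik and A.~Sherman, On the Duflo-Serganova functor for the queer Lie superalgebra, arXiv:2204.05048.
\bibitem[GrS]{GrS} C.~Gruson and V.~Serganova, Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras, \emph{Proc. Lond. Math. Soc.} 101 (2010).
\bibitem[Kos]{Kos} B.~Kostant, Lie algebra cohomology and the generalized Borel-Weil theorem, \emph{Ann. of Math.} 74 (1961).
\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.
\bibitem[Pen]{Pen} I.~Penkov, Characters of typical irreducible finite-dimensional $\fq(n)$-modules, \emph{Funct. Anal. Appl.} 20 (1986).
\bibitem[PS]{PS} I.~Penkov and V.~Serganova, Characters of irreducible $G$-modules and cohomology of $G/P$ for the Lie supergroup $G=Q(N)$, \emph{J. Math. Sci.} 84 (1997).
\bibitem[Se1]{Ser1} A.~Sergeev, The centre of enveloping algebra for Lie superalgebra $Q(n,\C)$, \emph{Lett. Math. Phys.} 7 (1983).
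\bibitem[Se2]{Ser2} A.~Sergeev, The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$, \emph{Math. USSR Sb.} 51 (1985).
\bibitem[Zel]{Zel} A.~Zelevinsky, Resolvents, dual pairs, and character formulas, \emph{Funct. Anal. Appl.} 21 (1987).
\end{thebibliography}

\end{document}
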